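\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\un}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ns}{\mathbf N^{(s)}}
\newcommand{\Nnr}{\mathbf N^{(s)}_{\mathrm{nr}}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\mm}{\mathrm m}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Height and Diameter of Brownian and L\'evy Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang computed the joint law of the height and the diameter of the Brownian tree, and Duquesne and Wang treated L\'evy trees. We remove the assumption that the space is a tree. For every number $s$ of independent cycles, we express the joint law of the mass, the height and the diameter as a series of explicit finite-dimensional integrals. In the Brownian case the integrands are monomials in hyperbolic sines and the series converges geometrically. For $s=0$ it has a single term, which is Wang's formula. For $s=1$ we also obtain a closed formula in terms of a Heun function. We deduce an exact expression for the limit law of the diameter of the critical Erd\H{o}s--R\'enyi graph.
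\end{abstract}

\section{Introduction}

Let $G_{n,s}$ be a uniform rooted connected graph with $n$ labelled vertices and $n-1+s$ edges. The integer $s\ge0$ is called the \emph{surplus}. When $s=0$, Szekeres \cite{Sz} found the limit law of the diameter divided by $\sqrt n$, and Aldous \cite{Al} identified it with the law of the diameter of the Brownian tree. Wang \cite{Wa} obtained this law from Williams' decomposition and determined the joint law of the mass $\zeta$, the height $\Gamma$ and the diameter $D$ under the excursion measure $\bN$:
\begin{equation}\label{wang}
\bN\big[e^{-\zeta};\,D>2y,\ \Gamma>z\big]=\coth(y\vee z)-1-\un_{\{z\le2y\}}\frac{\sinh(2q)-2q}{4\sinh^4y},\qquad q=y\wedge(2y-z).
\end{equation}
Duquesne \& Wang \cite{DW} then decomposed every L\'evy tree along its diameter.

For $s\ge1$, the scaling limit of $G_{n,s}$ is the Brownian graph of surplus $s$. These spaces were constructed by Addario-Berry, Broutin \& Goldschmidt \cite{ABG1,ABG2} as the components of the limit of the critical Erd\H{o}s--R\'enyi graph; their stable analogues appear in \cite{CG,GHS}. Miermont \& Sen \cite{MS} represented the height of a Brownian graph as the maximum of a tilted excursion. For the diameter of the critical random graph there are tail bounds \cite{NP}, a limit theorem \cite{ABG1} and simulations \cite{HM}. To our knowledge, however, the law of the diameter has not been computed for any $s\ge1$. The proofs in \cite{Wa,DW} use the fact that the highest point of a tree is an end of a diameter, and this fails as soon as there is a cycle.

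In this article we extend \eqref{wang} to every surplus and to the branching mechanisms of \cite{DW}. The two ends of the diameter are replaced by all the points that are farthest from some other point. We first introduce the objects involved.

\paragraph{L\'evy trees.} We fix a branching mechanism
$$\Psi(x)=\alpha x+\beta x^2+\int_{(0,\infty)}(e^{-xz}-1+xz)\,\Pi(dz),$$
with $\alpha,\beta\ge0$, $\int(z\wedge z^2)\Pi(dz)<\infty$ and $\int^\infty dx/\Psi(x)<\infty$. Let $\bN$ be the excursion measure of the $\Psi$-L\'evy tree \cite{DL}. For a compact metric space with root $\rho$ and mass measure $\mm$, we write $\zeta$ for the total mass, $\Gamma=\max d(\rho,\cdot)$ for the height and $D$ for the diameter. For $\lambda\ge0$ and $t>0$, set $w_\lambda(t)=\bN[1-e^{-\lambda\zeta}\un_{\{\Gamma<t\}}]$. It is known (see \cite{DW}) that
\begin{equation}\label{w}
\int_{w_\lambda(t)}^\infty\frac{dx}{\Psi(x)-\lambda}=t,\qquad\text{so that}\qquad \kappa_\lambda(t):=-w_\lambda'(t)=\Psi(w_\lambda(t))-\lambda .
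\end{equation}
The \emph{Brownian case} is $\Psi(x)=x^2$, which is the normalization of \cite{Wa}. There,
$$w_\lambda(t)=\sqrt\lambda\coth(t\sqrt\lambda)\qquad\text{and}\qquad\kappa_\lambda(t)=\lambda/\sinh^2(t\sqrt\lambda).$$

Let $\bP^z$ be the law of the tree obtained by gluing at their roots the atoms of a Poisson measure with intensity $z\bN$, and let $\bullet$ be the one-point tree. For $j\ge2$ we set
$$\bB_j=2\beta\un_{\{j=2\}}\bN+2\beta\un_{\{j=3\}}\delta_\bullet+\int z^{j-1}\,\Pi(dz)\,\bP^z .$$
A tree taken under one of these measures is called a \emph{bush}.

\paragraph{Metric graphs.} Consider the connected multigraphs with surplus $s$, no vertex of degree $2$, and $k+1$ leaves, one of which is the root. The other $k$ leaves are the \emph{tips}, and the remaining vertices are the \emph{branch points}. Up to isomorphism these multigraphs form a finite set $\mathbb K_{s,k}$. Giving positive lengths $l_e$ to the edges produces a \emph{metric graph} $S$, with length measure $dx$ and total length $|S|$. We define a measure on metric graphs by
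$$\mu_{s,k}=\sum_{K\in\mathbb K_{s,k}}\frac1{|\mathrm{Aut}\,K|}\prod_{e\in K}dl_e ,$$
where automorphisms act on half-edges and fix the root. We call $S$ \emph{cubic} if all its branch points have degree $3$; there are then $2s+k-1$ of them.

\paragraph{Brownian and L\'evy graphs.} We put $\bN^{(0)}=\bN$. For $s\ge1$, the \emph{L\'evy graph} $G$ is built as follows under the $\sigma$-finite measure $\Ns$. Take a \emph{core} $C$ under $e^{-\alpha|C|}\mu_{s,0}(dC)$. Graft on $C$ the atoms of a Poisson measure with intensity $dx\,\bB_2$. Independently, graft at each branch point $v$ a bush taken under $\bB_{\deg v}$. The mass measure is the sum of those of the bushes. For $s=0$ we set $C=\{\rho\}$.

By Bismut's decomposition (see \cite{DL}), an edge of $C$ with its bushes is a tree with a marked point under $\bN(dT)\,\mm(d\sigma)$. If $\Psi(x)=x^\gamma$ with $1<\gamma\le2$, scaling defines the probability $\Nnr=\Ns(\,\cdot\mid\zeta=1)$. Under $\Nnr$ the masses of the pieces have a Dirichlet law, and the description above becomes the gluing construction of \cite[Procedure 1]{ABG2} for $\gamma=2$, rooted at a point sampled from $\mm$, and that of \cite[Section 1.2]{GHS} for $\gamma<2$. In the Brownian case $C$ is cubic, and the limit of $n^{-1/2}G_{n,s}$ is $G$ under $\Nnr$ with distances multiplied by $\sqrt2$.

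\paragraph{Eccentric points.} In a compact metric space, let $\ecc(y)=\max d(y,\cdot)$. A point $x$ is \emph{eccentric} if $d(y,x)=\ecc(y)$ for some $y$. The \emph{skeleton} $\cS$ of $G$ is the union of $C$ and of the paths joining $C$ to the eccentric points of $G$.

A metric graph $S$ is \emph{admissible}, written $S\in\Adm$, if its eccentric points are exactly its tips. We then set
$$u(x)=u_S(x)=\min_{y\in S}\big(\ecc(y)-d(x,y)\big),\qquad x\in S.$$
By Lemma \ref{lem:u} below, $u$ is piecewise linear with slopes $\pm1$ and vanishes only at the tips. Let $\Delta u(v)$ be the sum of the outgoing slopes of $u$ at a point $v$. Let $V(S)$ be the finite set of points, other than the tips, where $\Delta u\neq0$. The \emph{weight} of $S$ is
\begin{equation}\label{W}
W_\lambda(S)=\prod_{v\text{ branch point}}\big|\Psi^{(\deg v-1)}\big(w_\lambda(u(v))\big)\big|\ \prod_{v\in V(S)}\kappa_\lambda(u(v))^{-\Delta u(v)} .
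\end{equation}
In the Brownian case it vanishes unless $S$ is cubic, and then
\begin{equation}\label{WB}
W_\lambda(S)=2^{2s+k-1}\prod_{v\in V(S)}\Big(\frac{\sinh(u(v)\sqrt\lambda)}{\sqrt\lambda}\Big)^{2\Delta u(v)} .
\end{equation}

\begin{thm}\label{thm:main}
Let $s\ge0$. Then $\Ns$-a.e.\ the number $k(G)$ of eccentric points is finite, and $\cS$ is an admissible metric graph with the same height and diameter as $G$. For all $\lambda>0$ and all measurable $F\ge0$,
\begin{equation}\label{main}
\Ns\big[e^{-\lambda\zeta}F(\cS)\big]=\sum_{k\ge2}\int_{\Adm}\mu_{s,k}(dS)\,W_\lambda(S)\,F(S).
\end{equation}
In particular, for all $y,z\ge0$,
\begin{equation}\label{joint}
\Ns\big[e^{-\lambda\zeta};\,D>2y,\ \Gamma>z\big]=\sum_{k\ge2}\int_{\Adm}\mu_{s,k}(dS)\,W_\lambda(S)\,\un_{\{D(S)>2y,\ \Gamma(S)>z\}} .
\end{equation}
If $s=0$, only $k=2$ contributes. In the Brownian case with $s\ge1$,
\begin{equation}\label{rate}
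\Nnr\big(k(G)\ge n\big)\le38^{3s-1}(2/3)^n ,
\end{equation}
and the terms $k\ge n$ of \eqref{joint} sum to at most $38^{3s-1}(2/3)^n\,\Ns[e^{-\lambda\zeta}]$.
\end{thm}

For the Brownian graph with one cycle, a different argument gives a formula with no series. For $t\ge0$ and $v>0$, define the elementary functions
$$\phi_t(v)=\frac1{\sinh^2v}\int_{t\wedge v}^v\sinh^2x\,dx,\qquad \chi_t(v)=\sinh^2(t\vee v)-\sinh(2v)\,\phi_t(v).$$
Given $a>0$ and $\theta\ge0$, set $\eta(v)=2/\sinh^2v$ and $U(v)=\theta+2\coth v+2\coth(a-v)$. Let $\psi$ be the solution on $(0,a)$ of
\begin{equation}\label{heun}
\psi''(v)=\big(U(v)^2-\eta(v)-\eta(a-v)\big)\psi(v),\qquad\psi(v)\sim v^2\ \text{ as }v\to0 .
\end{equation}
The exponents at $v=0$ are $2$ and $-1$, so $\psi$ exists and is unique. In the variable $e^{2v}$ the equation has four singular points $0,1,e^{2a},\infty$, all regular. Thus $\psi$ is a local Heun function up to elementary factors.

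\begin{thm}\label{thm:one}
Consider the Brownian case with $s=1$, and let $2\ell$ be the length of the cycle. For all $0<b\le a$ and $\theta\ge0$,
\begin{align}
\bN^{(1)}\big[e^{-\zeta-\theta\ell};\,&D\le\ell+a,\ \Gamma\le\ell+b\big]=\int_0^a\phi_{a-b}(z)\big(2U(z)g(z)-g'(z)\big)\,dz\notag\\
&+2\int_0^ad\ell\,e^{-\theta\ell}\int_\ell^R\frac{\sinh^4(v-\ell)}{\sinh^4R\,\sinh^2v}\big(2\chi_q(R)+\chi_q(v)-2\chi_q(v-\ell)\big)\,dv,\label{one}
\end{align}
where
$$g(z)=\frac{\psi(z\wedge(a-z))^2}{\psi(a/2)\,\psi'(a/2)},\qquad R=\frac{\ell+a}2\wedge(\ell+b),\qquad q=(a-b)\wedge(\ell+b).$$
\end{thm}

Since $\ell\le\Gamma\le D$, formula \eqref{one} and scaling determine the joint law of $(\ell,\Gamma,D)$ under $\bN^{(1)}_{\mathrm{nr}}$.

We next invert the Laplace transform in the Brownian case. Let $H_j(x)=(-1)^je^{x^2}\frac{d^j}{dx^j}e^{-x^2}$ be the Hermite polynomials. For an admissible cubic graph $S$ with surplus $s$ and $k$ tips, set
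$$\Theta(S)=\frac{2^{2s+k-2}}{\sqrt\pi}\sum_{\mathbf n\in\mathbb Z_+^{V(S)}}\ \prod_{v\in V(S)}(-1)^{n_v}\binom{2\Delta u(v)}{n_v}\;H_{2k+1}(L_{\mathbf n})\,e^{-L_{\mathbf n}^2},\qquad L_{\mathbf n}=|S|+\sum_vn_vu(v).$$
Set $\Theta(S)=0$ if $S$ is not cubic. Let $c_0=1/(2\sqrt\pi)$, and for $s\ge1$ let
$$c_s=\frac{2^{-s}}{((3s-3)/2)!}\sum_{K\in\mathbb K_{s,0}\text{ cubic}}\frac1{|\mathrm{Aut}\,K|}.$$
Finally, let $\omega_s$ be Wright's constant: $s!\,\omega_s$ is the $s$-th moment of the area under the standard Brownian excursion.

\begin{cor}\label{cor}
In the Brownian case, for all $s\ge0$ and $y,z\ge0$,
\begin{equation}\label{fixed}
\Nnr(D>y,\ \Gamma>z)=\frac1{c_s}\sum_{k\ge2}\int_{\Adm}\mu_{s,k}(dS)\,\Theta(S)\,\un_{\{D(S)>y,\ \Gamma(S)>z\}} .
\end{equation}
Fix $\tau\in\mathbb R$ and let $\mathcal D_n$ be the largest diameter of a component of $G(n,n^{-1}+\tau n^{-4/3})$. The limit in law $\mathcal D$ of $n^{-1/3}\mathcal D_n$ satisfies, for all $y>0$,
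\begin{equation}\label{ER}
\bP(\mathcal D\le y)=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_0^\infty b_y^{*m}(x)\,e^{-((x-\tau)^3+\tau^3)/6}\,dx .
\end{equation}
The series converges absolutely. Here $*$ is the convolution on $(0,\infty)$, and $b_y$ is given by \eqref{fixed} through
$$b_y(x)=\frac1{\sqrt{2\pi}}\sum_{s\ge0}\omega_s\,x^{(3s-5)/2}\,\Nnr\big(D>y/\sqrt{2x}\big).$$
\end{cor}

\begin{rem}
Let us recover \eqref{wang}. For $s=0$ the skeleton has three edges. Let $2y$ be the distance between the tips, $x<y$ the distance from the branch point to the nearer tip, and $x-q$ the length of the root edge. Admissibility means $q>0$. We have $\mu_{0,2}=2\,dy\,dx\,dq$ and $\Gamma=2y-q$. At the midpoint of the diameter, at the branch point and at the root, $(u,\Delta u)$ equals $(y,-2)$, $(x,-1)$ and $(q,1)$. Integrating \eqref{W} over $x\in(q,y)$ gives, for $y<z<2y$ and $q=2y-z$,
$$\bN\big[e^{-\lambda\zeta};\,D/2\in dy,\ \Gamma\in dz\big]=\frac{2\kappa_\lambda(y)^2}{\kappa_\lambda(q)}\big(\Psi'(w_\lambda(q))-\Psi'(w_\lambda(y))\big)\,dy\,dz .$$
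In the Brownian case with $\lambda=1$ this density is $4\sinh^2q\,(\coth q-\coth y)/\sinh^4y$, which is $\partial_y\partial_z$ of \eqref{wang}.
\end{rem}

\begin{rem}
The quantities $\Gamma(S)$, $D(S)$ and $u(v)$ are piecewise linear in the edge lengths. Hence each term of \eqref{joint} is a finite sum of integrals over polyhedral cones, with elementary integrands in the Brownian case. For $s\ge2$ we do not have a closed form like \eqref{one} for the sum.
\end{rem}

\section{Preliminaries}

\paragraph{Geometric properties of eccentric points.} The three lemmas of this paragraph are deterministic.

\begin{lem}\label{lem:u}
Let $S$ be admissible. Then $u$ is piecewise linear with slopes $\pm1$, vanishes at the tips and is positive elsewhere. For each tip $p$ we have $u\le d(\cdot,p)$, with equality near $p$.
\end{lem}

\begin{proof}
The function $\ecc$ is the maximum of the distances to the tips. It is therefore piecewise linear with slopes $\pm1$, and it has a finite set $Y$ of local minima. From any point, one reaches $Y$ along a path on which $\ecc$ has slope $-1$. On such a path $\ecc-d(x,\cdot)$ does not increase. Thus $u(x)=\min_{y\in Y}(\ecc(y)-d(x,y))$, which gives the claim on the slopes. By definition $u\ge0$, and its zeros are the eccentric points. The last assertion follows.
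\end{proof}

Let $G$ be a compact space obtained by grafting real trees on $S$, where $S$ is a metric graph or a point. The closures $T_j$ of the components of $G\setminus S$ are called the \emph{trees on $S$}. We write $x_j\in S$ for the base of $T_j$ and $h_j$ for its height. A \emph{top} of $T_j$ is a point of $T_j$ at distance $h_j$ from $x_j$.

\begin{lem}\label{lem:graft}
Let $S$ be a metric graph. The eccentric points of $G$ are exactly the tips of $S$ if and only if $S$ is admissible and $h_j<u_S(x_j)$ for all $j$. In that case $G$ and $S$ have the same height and the same diameter.
\end{lem}

\begin{proof}
Suppose that the eccentric points of $G$ are the tips of $S$. A point of $S$ then has the same farthest points in $G$ and in $S$, and a point of $T_j$ has the same farthest points as $x_j$. So $S$ is admissible. A top of $T_j$ is not eccentric, hence $h_j+d(x_j,y)<\ecc_S(y)$ for all $y\in S$. This says that $h_j<u_S(x_j)$.

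Conversely, these inequalities show that the farthest points in $G$ from any $y\in S$ lie in $S$. For $y,z\in T_j$ we have $d(y,z)\le d(y,x_j)+h_j<d(y,x_j)+\ecc_S(x_j)$, so $y$ has the same farthest points as $x_j$. Thus $G$ and $S$ have the same eccentric points.

The last assertion holds because a highest point and both ends of a diameter are eccentric.
\end{proof}

\begin{lem}\label{lem:alt}
Suppose that each tree on $S$ has a unique top. Then one of the following holds.
\begin{itemize}
\item[(a)] Every eccentric point outside $S$ is the top of a tree $T_j$ such that $h_j\ge h_i-d(x_i,x_j)$ for all $i$.
\item[(b)] There is a top $p$ such that every eccentric point other than $p$ is at maximal distance from $p$.
\end{itemize}
Moreover, (b) holds whenever $h_j=\ecc(x_j)$ for some $j$.
\end{lem}

\begin{proof}
Assume first that $h_j<\ecc(x_j)$ for all $j$. As above, a point of $T_j$ has the same farthest points as $x_j$. An eccentric point outside $S$ is thus farthest from some $y\in S$. It is the top of some $T_j$, and $d(y,x_j)+h_j\ge d(y,x_i)+h_i$ for all $i$. The triangle inequality gives (a).

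Assume now that $h_j=\ecc(x_j)$. Let $p$ be the top of $T_j$ and let $2R=\ecc(p)$. Since $R\le h_j$, there is a point $c$ between $x_j$ and $p$ with $d(c,p)=R$. Let $O\subset T_j$ be the component of $G\setminus\{c\}$ that contains $p$. If $z\in O\setminus\{p\}$, then $d(c,z)<R$. If $z\notin O$, then $d(c,z)=d(p,z)-R\le R$. Hence $G$ is contained in the closed ball $B(c,R)$, and the points at distance $R$ from $c$ are $p$ and the farthest points from $p$. The latter lie outside $O$; let $p'$ be one of them. For any $y$, one of $p,p'$ is at distance $d(y,c)+R$ from $y$. So a farthest point from $y$ is at distance $R$ from $c$, which proves (b).
\end{proof}

\paragraph{Williams' decomposition.} We use the following result of Abraham \& Delmas \cite{AD}; see also \cite{DW}. Under $\bN$ the root has degree one, the top is unique and $\bN(\Gamma\in dr)=\kappa_0(r)dr$. Given $\Gamma=r$, the bushes on the path from the root to the top, indexed by their distance $t$ to the top, form a Poisson measure with intensity $\un_{(0,r)}(t)\,dt\,\bB_2(\,\cdot\,;\Gamma<t)$.

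From the definition of $\bB_j$ we get
\begin{equation}\label{B}
\bB_2\big[1-e^{-\lambda\zeta}\un_{\{\Gamma<t\}}\big]=\Psi'(w_\lambda(t))-\alpha,\qquad\bB_j\big[e^{-\lambda\zeta};\Gamma<t\big]=\big|\Psi^{(j-1)}(w_\lambda(t))\big|\quad(j\ge3).
\end{equation}
Moreover, for $0<t_1<t_2$ and $r>0$,
\begin{equation}\label{edge}
e^{-\int_{t_1}^{t_2}\Psi'(w_\lambda(t))\,dt}=\frac{\kappa_\lambda(t_2)}{\kappa_\lambda(t_1)},\qquad e^{-\int_0^r(\Psi'(w_\lambda(t))-\Psi'(w_0(t)))\,dt}=\frac{\kappa_\lambda(r)}{\kappa_0(r)} .
\end{equation}
The first identity follows from \eqref{w}. Both sides of the second are continuous versions of $\bN[e^{-\lambda\zeta}\mid\Gamma=r]$.

\begin{lem}\label{lem:cover}
Graft on $[0,L]$ a Poisson measure of bushes with intensity $dx\,\bB_2$. Almost surely, for all $x\in[0,L]$ and $\delta>0$, there is a bush, grafted at some $x'$, whose height lies in $(|x-x'|,\delta)$.
\end{lem}

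\begin{proof}
It is enough to treat a fixed $\delta<L$. Let $\eps<\delta/2$. Call $x$ \emph{bad} if no bush at a distance $t\le\delta/2$ from $x$ has height in $(t+\eps,\delta)$. By \eqref{B} and \eqref{edge}, this has probability at most
$$\exp\Big(-\int_0^{\delta/2}\big(\Psi'(w_0(t+\eps))-\Psi'(w_0(\delta))\big)dt\Big)\le\frac{C_\delta}{\kappa_0(\eps)} .$$
Since $\Psi(x)/x^2$ is nonincreasing, \eqref{w} gives $\eps\ge w_0(\eps)/\kappa_0(\eps)$. Hence $1/\kappa_0(\eps)=o(\eps)$. With probability tending to one as $\eps\to0$, no point of $\eps\mathbb Z\cap[0,L]$ is bad, and the conclusion then holds for all $x$.
\end{proof}

\paragraph{Decomposition along several spines.} A \emph{chain} of $G$ is a sequence $(p_1,\dots,p_k)$ such that each $p_i$ is the top of a tree on $S_{i-1}$. Here $S_0=C$, and $S_i$ is the union of $S_{i-1}$ and of the path joining it to $p_i$. Let $y_i\in S_{i-1}$ be the base of this path and $r_i$ its length. Set $\xi=\infty$ on $C$ and $\xi=d(\cdot,p_i)$ on $S_i\setminus S_{i-1}$. These quantities depend only on the metric graph $S=S_k$ with its numbered tips.

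Let $\mu^*_{s,k}$ be obtained from $\mu_{s,k}$ by summing over the $k!$ numberings of the tips. Under the measure $\bQ_S$, let $G$ be obtained by grafting on $S$ a Poisson measure with intensity $dx\,\bB_2(\,\cdot\,;\Gamma<\xi(x))$ and, independently at each branch point $v$, a bush taken under $\bB_{\deg v}(\,\cdot\,;\Gamma<\xi(v))$.

\begin{lem}\label{lem:chain}
For all $k\ge1$ and all measurable $F\ge0$,
$$\Ns\Big[\sum_{(p_1,\dots,p_k)\text{ chain}}F(S_k,G)\Big]=\int\mu^*_{s,k}(dS)\,e^{-\alpha|C|}\prod_{i=1}^k\kappa_0(r_i)\un_{\{r_i<\xi(y_i)\}}\ \bQ_S[F(S,G)] .$$
In particular, $\Ns$-a.e., for every chain, each tree on $S_k$ has a unique top.
\end{lem}

\begin{proof}
We use induction on $k$. For $s\ge1$, the formula with $k=0$ is the definition of $\Ns$. For $s=0$, the formula with $k=1$ is Williams' decomposition.

To extend a chain, we select one tree $T$ on $S_k$. By the Mecke formula \cite[Chapter 4]{LP} under $\bP^z$, selecting a tree in a bush taken under $\bB_j$ gives the measure $\bN\otimes\bB_{j+1}$ to the pair formed by this tree and the rest of the bush. At a branch point $v$, the pair thus has measure
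$$\bN(\,\cdot\,;\Gamma<\xi(v))\otimes\bB_{\deg v+1}(\,\cdot\,;\Gamma<\xi(v)).$$
If $T$ belongs to one of the Poisson bushes, a second use of the Mecke formula shows that its base $x$ has measure $dx$, that the pair has the same measure with $v=x$ and $\deg x=2$, and that the other bushes keep their law. We then apply Williams' decomposition to $T$.

It remains to see that $\mu^*_{s,k+1}$ is obtained from $\mu^*_{s,k}$ by attaching an edge, with length taken under Lebesgue measure, at a point taken under $dx+\sum_{v\text{ branch point}}\delta_v$. A multigraph with $k+1$ numbered tips is equivalent to a multigraph $K$ with $k$ numbered tips and a marked edge or branch point. Its automorphism group is the stabilizer of the mark in $\mathrm{Aut}\,K$. The orbit-stabilizer formula gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\paragraph{The eccentric points are finitely many.} Let $s\ge1$ and apply Lemma \ref{lem:cover} to each edge of $C$. For every $x\in C$ there are infinitely many trees $T_j$ with $h_j>d(x,x_j)$. Given $y\in G$, choose one of them with $y\notin T_j\setminus\{x_j\}$. Its top is at distance $d(y,x_j)+h_j>d(y,x)$ from $y$. So no point of $C$ is eccentric. For $s=0$ the same argument applies to $x=\rho$: we use the lower half of the Williams spine, where the small bushes have intensity $dx\,\bB_2$.

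Now apply Lemma \ref{lem:alt} with $S=C$. In case (a), the function $\sup_i(h_i-d(x_i,\cdot))$ is continuous and positive on $C$, and only finitely many trees are at least as high as its minimum. So $k(G)<\infty$.

In case (b), start a chain with $p_1=p$. A farthest point from $p$ is neither in $C$ nor on the path from $C$ to $p$, so it is the top of a tree on $S_1$. Two such points would give a chain with $d(p_1,p_2)=d(p_1,p_3)$, which is a null event by Lemma \ref{lem:chain}. So $k(G)=2$. This case always occurs when $s=0$.

In both cases $\cS$ is a metric graph whose tips are the eccentric points. By Lemma \ref{lem:graft}, it is admissible and has the same height and diameter as $G$.

\paragraph{The law of the skeleton.} List the eccentric points $p_1,\dots,p_k$ by nonincreasing distance from the root. We claim that they form a chain.

Let $T$ be the tree on $S_{i-1}$ that contains $p_i$, let $x$ be its base, and let $p_i$ be farthest from $y$. If $y\notin T$, then $p_i$ is the top of $T$. If $y\in T$, then for all $z\notin T$,
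$$d(y,x)+d(x,z)=d(y,z)\le d(y,p_i)\le d(y,x)+d(x,p_i).$$
The top of $T$ is therefore a farthest point from $x$, so it equals $p_j$ for some $j\ge i$. As $d(\rho,p_j)\le d(\rho,p_i)$ and the top is unique, $j=i$. This proves the claim.

By Lemma \ref{lem:chain}, the distances $d(\rho,p_i)$ are a.e.\ distinct. By Lemma \ref{lem:graft}, there is thus exactly one chain, of any length, such that these distances decrease strictly, $S_k$ is admissible, and the following event holds:
$$\mathcal E=\{h_j<u_{S_k}(x_j)\text{ for all trees }T_j\text{ on }S_k\}.$$
For this chain, $S_k=\cS$. When the distances $d(\rho,p_i)$ decrease strictly, the conditions $r_i<\xi(y_i)$ hold automatically. Also, $\mu_{s,k}$-a.e.\ $S$ has exactly one numbering of this kind. By Lemma \ref{lem:chain}, formula \eqref{main} therefore reduces to
\begin{equation}\label{key}
e^{-\alpha|C|}\prod_{i=1}^k\kappa_0(r_i)\ \bQ_S\big[e^{-\lambda\zeta};\mathcal E\big]=W_\lambda(S).
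\end{equation}

By Lemma \ref{lem:u}, $u\le\xi$. The exponential formula and \eqref{B} give
$$\bQ_S\big[e^{-\lambda\zeta};\mathcal E\big]=\prod_{v\text{ branch point}}\big|\Psi^{(\deg v-1)}(w_\lambda(u(v)))\big|\ \exp\Big(-\int_S\big(\Psi'(w_\lambda(u))-\Psi'(w_0(\xi))\big)dx\Big),$$
where $\Psi'(w_0(\infty))=\alpha$. Choose $\eps$ so small that the $\eps$-neighbourhoods of the tips are disjoint segments on which $u=\xi$. By \eqref{edge}, these segments contribute $(\kappa_\lambda(\eps)/\kappa_0(\eps))^k$ to the exponential. On the rest of $S$, we apply the first identity of \eqref{edge} to each linear piece of $u$ and of $\xi$. The two terms contribute respectively
$$\kappa_\lambda(\eps)^{-k}\prod_{v\in V(S)}\kappa_\lambda(u(v))^{-\Delta u(v)}\qquad\text{and}\qquad e^{\alpha|C|}\prod_{i=1}^k\frac{\kappa_0(\eps)}{\kappa_0(r_i)} .$$
Multiplying the three factors proves \eqref{key}, hence \eqref{main} and \eqref{joint}.

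\paragraph{The rate of convergence.} Take $\Psi(x)=x^2$ and $s\ge1$. By scaling, $k(G)$ has the same law under $\Nnr$ as under the probability proportional to $e^{-\lambda\zeta}\Ns$. We take $\lambda=1$ and call this probability $\bP$. Given the shape of $C$, its $3s-1$ edges with their trees are independent. The law of each is $2e^{-\zeta}dL$ times the law of a Poisson forest on $[0,L]$ with intensity $2dx\,\bN$.

Call a tree on an edge \emph{visible} if $h_j\ge h_i-|x_i-x_j|$ for all trees $T_i$ on the same edge. Let $\nu$ be the number of visible trees on a given edge. By Lemma \ref{lem:cover}, $1\le\nu<\infty$. In both cases (a) and (b), $k(G)$ is at most the total number of visible trees.

Trees with coordinates $(x_i,h_i)$, where $x_1<\dots<x_n$, are the visible ones when these points are the peaks of $\bar h=\max_{i\le n}(h_i-|\cdot-x_i|)$ and all the other trees lie below $\bar h$. By the multivariate Mecke formula,
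$$\bP(\nu=n)=2\int dL\int\prod_{i=1}^n\frac{2\,dx_i\,dh_i}{\sinh^2h_i}\ \exp\Big(-2\int_0^L\coth\bar h(x)\,dx\Big),$$
where we integrate over the configurations with $n$ peaks and $\bar h>0$. Let $v_0=\bar h(0)$ and $v_n=\bar h(L)$, and for $0<i<n$ let $v_i$ be the minimum of $\bar h$ on $[x_i,x_{i+1}]$. For fixed heights, $dx_1\cdots dx_n\,dL=2^{n-1}dv_0\cdots dv_n$. Hence
$$\bP(\nu=n)=4^n\int\sinh^2v_0\,\sinh^2v_n\prod_{i=1}^{n-1}\sinh^4v_i\prod_{i=1}^n\frac{\un_{\{v_{i-1}\vee v_i<h_i\}}}{\sinh^6h_i}\,dv\,dh=4^n\langle f,A^{n-1}f\rangle .$$
Here the scalar product is that of $L^2(0,\infty)$, $f(h)=\sinh^{-3}h\int_0^h\sinh^2v\,dv$, and $A$ has the symmetric kernel
$$A(h,h')=\frac{\int_0^{h\wedge h'}\sinh^4v\,dv}{\sinh^3h\,\sinh^3h'}\le\frac{(y\wedge y')^2}{5(y\vee y')^3},\qquad y=\sinh h,\quad y'=\sinh h' .$$
Since $dh'\le dy'$, we get $\int A(h,h')\,y'^{-1/2}dh'\le\frac4{25}y^{-1/2}$. Schur's test gives $\|A\|\le4/25$. As $4\|f\|^2=\bP(\nu=1)\le1$, we obtain $\bP(\nu=n)\le(16/25)^{n-1}$, and so $\bE[(3/2)^\nu]\le38$. Markov's inequality yields \eqref{rate} and the bound on the remainder of \eqref{joint}. \qed

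\section{Proof of Theorem \ref{thm:one}}

In this section $\Psi(x)=x^2$ and $\lambda=1$. Under $\bN^{(1)}$, the half-length $\ell$ has measure $2\,d\ell$. The cycle $\mathbb R/2\ell\mathbb Z$ carries a Poisson forest with intensity $2dx\,\bN$, whose expectation we denote by $\bE_\ell$. One more tree $T$, which contains the root $\rho$ of $G$, is grafted at $0$ under $\bN(dT)\,\mm(d\rho)$. By the Mecke formula and rotation invariance,
\begin{equation}\label{unroot}
\bN^{(1)}[F]=\int_0^\infty\frac{d\ell}{2\ell}\,\bE_\ell\Big[\int\mm(d\rho)\,F\Big].
\end{equation}
Attach at $\rho$ a massless segment of length $t$. This turns $G$ and $T$ into $G^+$ and $T^+$, and $\diam G^+=D\vee(\Gamma+t)$. Let $H$ be the height of $T^+$ above its base. By Bismut's decomposition and \eqref{edge},
\begin{equation}\label{phi}
\bN\Big[e^{-\zeta}\int\mm(d\rho)\un_{\{H\le v\}}\Big]=\int_0^{(v-t)_+}\frac{\sinh^2(v-r)}{\sinh^2v}\,dr=\phi_t(v).
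\end{equation}

The event in \eqref{one} equals $\{\diam G^+\le2r\}$ for each of the two choices
$$(r,t)=\big((\ell+a)/2,\ a-b\big)\qquad\text{and}\qquad(r,t)=(R,q).$$
Indeed, the choices differ only if $\ell+b<(\ell+a)/2$, and then both events reduce to $\{\Gamma\le\ell+b\}$. We split the event into the part $\mathcal A$, where all the trees of $G^+$ on the cycle have height at most $r$, and the remaining part $\mathcal B$. When the choices differ, $t\ge r$ for both, so $\mathcal A$ is null for both. We may thus use the first choice for $\mathcal A$ and the second for $\mathcal B$.

\paragraph{The contribution of $\mathcal B$.} Let $p$ be a top of a tree of $G^+$ of height greater than $R$, and let $c$ be the point at distance $R$ below $p$. As in the proof of Lemma \ref{lem:alt}, $\diam G^+\le2R$ if and only if $G^+\subset B(c,R)$. This means that every tree grafted at a point $x$ of the cycle, or of the path from the cycle to $p$, has height at most $R-d(c,x)$. On $\mathcal B$ the point $p$ is a.e.\ unique.

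Let $2R-v$ be the distance from $p$ to the cycle. Starting from $p$, the barrier $R-d(c,\cdot)$ rises from $0$ to $R$ and falls to $v$ at the cycle. It then falls to $v-\ell$ along both halves of the cycle. So we need $\ell<v<R$, which forces $\ell<a$. Put
$$J=\frac{\sinh^4(v-\ell)}{\sinh^4R\,\sinh^2v}.$$

If $p$ is the end of the added segment, the barrier equals $q$ at $\rho$. By \eqref{edge}, this case has weight $2\,d\ell\,dv\,J\sinh^2q$ under $e^{-\zeta}\bN^{(1)}$.

Otherwise, we use \eqref{unroot}, select the tree with top $p$ by the Mecke formula, and apply Williams' decomposition to it. Before the root is placed, the computation that proved \eqref{key}, with the barrier in place of $u$, gives the weight $2\,d\ell\,dv\,J$. By the Mecke formula and \eqref{phi}, placing the root multiplies this weight by
$$2\int\phi_q\big(R-d(c,x)\big)\,dx=2\Big(\int_0^R+\int_v^R+2\int_{v-\ell}^v\Big)\phi_q(z)\,dz .$$
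Differentiation shows that $\chi_q(v)=\sinh^2q+2\int_0^v\phi_q(z)\,dz$. The two cases therefore add up to
$$2\,d\ell\,dv\,J\,\big(2\chi_q(R)+\chi_q(v)-2\chi_q(v-\ell)\big),$$
which gives the second term of \eqref{one}.

\paragraph{The event $\mathcal A$ as a separation problem.} Let $h(x)$ be the height of the tree of $G^+$ grafted at the point $x$ of the cycle, with $h(x)=0$ if there is none. The event $\mathcal A$ says that
\begin{equation}\label{pairs}
h(x)+h(y)+d(x,y)\le\ell+a\qquad\text{for all $x,y$ on the cycle, including $x=y$.}
\end{equation}
This holds if and only if there is a $1$-Lipschitz function $\gamma\ge h$ on the cycle with $\gamma(x)+\gamma(x+\ell)=a$ for all $x$. Indeed, such a function gives
$$h(x)+h(y)\le a+\gamma(x)-\gamma(y+\ell)\le a+\ell-d(x,y).$$
Conversely, let $\bar h(x)=\sup_y(h(y)-d(x,y))$. Then \eqref{pairs} and the triangle inequality give $\bar h(x)+\bar h(x+\ell)\le a$, and we can take $\gamma(x)=(\bar h(x)+a-\bar h(x+\ell))/2$. (The functions $(\ell+a)/2-\gamma$ are points of the injective hull of the circle, in the sense of Isbell \cite{Is}.)

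We now fold the cycle. A tree of the Poisson forest with height $h$ gives a \emph{red} point $(x,h)$ if it is grafted at $x\in(0,\ell)$. It gives a \emph{blue} point $(x,a-h)$ if it is grafted at $x+\ell$. Weighting the forest by $e^{-\zeta}$ produces a factor $e^{-4\ell}$, and makes the red and blue points independent Poisson processes with intensities
$$dx\,\eta(v)\un_{\{v>0\}}dv\qquad\text{and}\qquad dx\,\eta(a-v)\un_{\{v<a\}}dv .$$
We extend these processes to all $x>0$ and write $\bP$ for their law.

A $1$-Lipschitz function on an interval is \emph{free} if, over that interval, it lies weakly above the red points and weakly below the blue points. By Lemma \ref{lem:cover}, free paths a.s.\ take their values in $(0,a)$. Let $I_\ell$ be the set of $z$ such that a free path joins $(0,z)$ to $(\ell,a-z)$. Then $\mathcal A$ is the event that some $z\in I_\ell$ satisfies $z\ge H$.

Two given points are joined by a free path if and only if
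\begin{equation}\label{mcshane}
v-v'\le|x-x'|\quad\text{for all red $(x,v)$ and all blue $(x',v')$ over the interval,}
\end{equation}
where the two endpoints are given both colours. Necessity is clear, and for sufficiency one takes the supremum of $v-|\cdot-x|$ over the red points. In particular $I_\ell$ is empty or a compact interval. By \eqref{phi},
\begin{equation}\label{A}
\bN^{(1)}\big[e^{-\zeta-\theta\ell};\mathcal A\big]=2\int_0^\infty e^{-(4+\theta)\ell}\,\bE\big[\phi_{a-b}(\max I_\ell);\,I_\ell\ne\emptyset\big]\,d\ell .
\end{equation}
For a deterministic segment of slope $\pm1$ between levels $v<v'$ in $(0,a)$, we have
\begin{equation}\label{seg}
e^{-(4+\theta)(v'-v)}\,\bP(\text{the segment is free})=\exp\Big(-\int_v^{v'}U\Big)=:E(v,v').
\end{equation}

\paragraph{A Green function.} Fix $z\in(0,a)$. Let $Z_x$ be the set of $v$ such that a free path joins $(0,z)$ to $(x,v)$. By \eqref{mcshane}, it is empty or a compact interval. Set
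$$K_z(v)=\int_0^\infty e^{-(4+\theta)x}\,\bP(v\in Z_x)\,dx,\qquad M_z(v)=\un_{\{v<z\}}E(v,z)+\int_v^a\eta(h)K_z(h)E(v,h)\,dh .$$

\begin{lem}\label{lem:green}
For all $v\in(0,a)$,
$$K_z(v)=\frac{\psi(z\wedge v)\,\psi(a-(z\vee v))}{\psi(a/2)\,\psi'(a/2)} .$$
Moreover, $2M_z(v)=U(v)K_z(v)+K_z'(v)$ for $v\ne z$.
\end{lem}

\begin{proof}
We drop the index $z$. When $Z_x\neq\emptyset$, its minimum is the largest of $z-x$ and the numbers $h-(x-x')$, where $(x',h)$ is red and $x'<x$. This value is positive, so it is attained, a.s.\ by a single term.

It is attained by $z-x$ exactly when the segment of slope $-1$ from $(0,z)$ to abscissa $x$ is free. It is attained by a red point $(x',h)$ exactly when $h\in Z_{x'}$ and the segment of slope $-1$ from $(x',h)$ to abscissa $x$ is free. Indeed, a free path that ends at $(x,h-(x-x'))$ must follow that segment. These two conditions concern disjoint strips. By the Mecke formula and \eqref{seg},
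$$\int_0^\infty e^{-(4+\theta)x}\,\bP(Z_x\ne\emptyset,\ \min Z_x\in dv)\,dx=M(v)\,dv .$$
Write $\tilde\eta(v)=\eta(a-v)$. In the same way, $\max Z_x$ gives the density
$$N(v)=\un_{\{v>z\}}E(z,v)+\int_0^v\tilde\eta(h)K(h)E(h,v)\,dh .$$
Hence $K(v)=\int_0^v(M-N)$. In the sense of distributions on $(0,a)$,
\begin{equation}\label{system}
K'=M-N,\qquad M'=UM-\eta K-\delta_z,\qquad N'=-UN+\tilde\eta K+\delta_z .
\end{equation}
Since $U'=\tilde\eta-\eta$, the function $M+N-UK$ is constant.

To find the constant, let $v\to0$. If $v<z/2$ and $v\in Z_x$, then $x\ge z/2$, and no red point lies above the segment from $(x-z/2,v+z/2)$ to $(x,v)$. The latter event has probability
$$\exp\Big(-2\int_v^{v+z/2}(\coth h-1)\,dh\Big)=O(v^2).$$
So $K(v)=O(v^2)$. As $E(v,h)\le v^2/h^2$, we get $M(v)=O(v)$. Also $N(v)\to0$ and $U(v)K(v)\to0$. Therefore $M+N=UK$, which together with $K'=M-N$ proves the second assertion.

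Now \eqref{system} gives
$$K''=(U^2-\eta-\tilde\eta)K-2\delta_z,$$
with $K(0+)=0$ and, by symmetry, $K(a-)=0$. The potential $U^2-\eta-\tilde\eta$ is positive. So this problem has at most one solution, and $\psi,\psi'>0$. The potential is also invariant under $v\mapsto a-v$. So $\psi(a-\cdot)$ solves the equation in \eqref{heun}, and $\psi'(v)\psi(a-v)+\psi(v)\psi'(a-v)$ is constant, equal to $2\psi(a/2)\psi'(a/2)$. The stated function thus has the required boundary values, and its derivative jumps by $-2$ at $z$.
\end{proof}

\paragraph{Closing the cycle.} By \eqref{mcshane}, when $I_\ell\ne\emptyset$ its maximum is the smallest of the following numbers: $(a+\ell)/2$; the numbers $a-h+\ell-x$ with $(x,h)$ red and $x<\ell$; and the numbers $h+x$ with $(x,h)$ blue and $x<\ell$. This value is less than $a$, so it is attained, a.s.\ by a single term. We compute the contribution of each kind of term to the measure
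$$\int_0^\infty e^{-(4+\theta)\ell}\,\bP(I_\ell\ne\emptyset,\ \max I_\ell\in dz)\,d\ell .$$

In the first case $\ell=2z-a$, and the straight segment from $(0,z)$ to $(\ell,a-z)$ is free. This contributes $2\un_{\{z>a/2\}}E(a-z,z)\,dz$.

In the second case a free path joins $(0,z)$ to the red point $(x,h)$ and continues with slope $-1$ to $(\ell,a-z)$. By the Mecke formula and the change of variable $\ell\mapsto z=a-h+\ell-x$, this contributes
$$dz\int_{a-z}^a\eta(h)K_z(h)E(a-z,h)\,dh .$$

The third case contributes the same amount as the second. Indeed, the map $(x,v)\mapsto(\ell-x,a-v)$, followed by an exchange of the colours, preserves $I_\ell$ and the law of the points over $(0,\ell)$.

The total is $2M_z(a-z)\,dz$. By Lemma \ref{lem:green}, $K_z(a-z)=g(z)$, and $K_z'(a-z)=-g'(z)/2$ for $z\ne a/2$. Hence $2M_z(a-z)=U(z)g(z)-g'(z)/2$. Inserting this in \eqref{A} gives the first term of \eqref{one}. \qed

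\section{Proof of Corollary \ref{cor}}

Let $S$ be admissible and cubic, with $k$ tips. Summing over the linear pieces of $u$, we find
$$\sum_{v\in V(S)}\Delta u(v)=-k\qquad\text{and}\qquad\sum_{v\in V(S)}u(v)\Delta u(v)=-|S| .$$
So \eqref{WB} can be written as
$$W_\lambda(S)=2^{2s+k-1}(4\lambda)^ke^{-2|S|\sqrt\lambda}\prod_{v\in V(S)}\big(1-e^{-2u(v)\sqrt\lambda}\big)^{2\Delta u(v)} .$$
The function $e^{-2L\sqrt\lambda}$ is the Laplace transform of $\pi^{-1/2}Lr^{-3/2}e^{-L^2/r}$. Differentiating $2k$ times in $L$ gives
$$(4\lambda)^ke^{-2L\sqrt\lambda}=\frac1{2\sqrt\pi}\int_0^\infty e^{-\lambda r}r^{-k-1}H_{2k+1}(L/\sqrt r)\,e^{-L^2/r}\,dr .$$
For $L\ge|S|$, the integral of the absolute value is $O(e^{-L\sqrt\lambda})$, because $\lambda r+L^2/(4r)\ge L\sqrt\lambda$. The binomial coefficients in $\Theta$ grow polynomially, and $u>0$ on $V(S)$. We may thus expand the product and invert term by term:
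$$W_\lambda(S)=\int_0^\infty e^{-\lambda r}r^{-k-1}\,\Theta(r^{-1/2}S)\,dr .$$
By \eqref{key}, $W_\lambda(S)$ is the Laplace transform of a positive measure, so $\Theta\ge0$. Since $S$ has $3s+2k-1$ edges, \eqref{main} and a change of scale show that $(\zeta,\zeta^{-1/2}\cS)$ has, under $\Ns$, the measure
$$r^{(3s-3)/2}\,dr\ \sum_{k\ge2}\un_{\Adm}(S)\,\Theta(S)\,\mu_{s,k}(dS).$$
On the other hand, $\Ns(\zeta\in dr)=c_sr^{(3s-3)/2}dr$. This is classical for $s=0$. For $s\ge1$ it follows from
$$\Ns[e^{-\lambda\zeta}]=2^{2s-1}(2\sqrt\lambda)^{1-3s}\sum_{K\in\mathbb K_{s,0}\text{ cubic}}\frac1{|\mathrm{Aut}\,K|}.$$
Comparing the two expressions proves \eqref{fixed}.

We turn to \eqref{ER}. By \cite{ABG1,ABG2}, $n^{-1/3}\mathcal D_n$ converges in law to the largest diameter $\mathcal D$ of the limiting components. Given their masses and surpluses, these components are independent. One of mass $x$ and surplus $s$ is distributed as $G$ under $\Nnr$ with distances multiplied by $\sqrt{2x}$. Janson \& Spencer \cite{JS} computed the intensity, the law of the surpluses and the Palm distributions of the point process of the pairs (mass, surplus). Their results give its $m$-th factorial moment density:
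$$e^{-((x_1+\dots+x_m-\tau)^3+\tau^3)/6}\prod_{i=1}^m\frac{\omega_{s_i}}{\sqrt{2\pi}}\,x_i^{(3s_i-5)/2} .$$
Let $X$ be the number of components with diameter greater than $y$. Its $m$-th factorial moment is then the $m$-th integral in \eqref{ER}.

Under $\Nnr$ with $s\le1$, the diameter is at most the sum of the diameters of two Brownian trees of mass at most one, so it has moments of all orders. Hence $b_y$ is bounded near $0$. As $x\to\infty$, we have $\sum_s\omega_sx^{3s/2}\sim\frac12x^3e^{x^3/24}$ (see \cite[Section 3]{JS}). There is thus a constant $C_y$ such that $b_y(x)\le C_ye^{x^3/12}$ for all $x>0$, and
$$b_y^{*m}(x)\le\frac{C_y^m\,x^{m-1}}{(m-1)!}\,e^{x^3/12}.$$
It follows that $\sum_m\bE\binom Xm<\infty$. We can therefore take expectations in the identity $\un_{\{X=0\}}=\sum_{m\ge0}(-1)^m\binom Xm$, which gives \eqref{ER}. \qed

\end{document}
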